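\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{times}
\begin{document}

\title{Optimal structure for cooperation at low noise: prisoner's dilemma game on all regular graphs of degree three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest temptation at which a regular graph of degree 4 can sustain cooperation in the evolutionary prisoner's dilemma game with noisy imitation. It equals $3/2+O(K)$, where $K$ is the noise level. Above this value cooperators die out on every such graph. Just below it they keep a positive concentration for an exponentially long time on the random regular graph of one-site overlapping triangles. This structure is therefore optimal up to a term of order $K$. The result extends to a range of negative sucker's payoffs. We also show that no regular graph of degree 3 sustains cooperation at vanishing noise, in any prisoner's dilemma. All statements are proved for the full stochastic dynamics, without cluster approximations.
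\end{abstract}


\maketitle

A basic task of evolutionary game theory is to decide how far the structure of a population can protect cooperators from exploitation. The usual test case is the prisoner's dilemma game (PDG), in which each player gains by defecting although both prefer mutual cooperation to mutual defection.

Nowak and May \cite{nowak92} discovered that unconditional cooperators ($C$) can persist among defectors ($D$) when games and imitation are confined to neighbors. A stochastic version of their model, with a noise parameter $K$ \cite{szabo98}, has since been simulated on many networks \cite{szabo07}. The strength of a structure is measured by the temptation $b_{cr}(K)$ at which cooperators disappear.

Szab\'o, Vukov, and Szolnoki \cite{szabo05} found numerically that, as $K\to0$, this threshold tends to $3/2$ on the Kagome lattice and to 1 on the square and honeycomb lattices. In Ref.~\cite{vukov06} they compared four structures of degree $z=4$. They proposed that a random graph of one-site overlapping triangles, called RRG2, is the best regular structure of this degree at low noise, and they explained the value $3/2$ by the growth of cooperator triplets. Wu and Holme \cite{wu09} gave a related stability argument for the Kagome lattice. Such arguments do not exclude a better graph. Nor do they prove survival, since defectors can invade the triplets from behind.

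Exact work has mostly concerned weak selection, that is, large $K$ \cite{chen13,allen17}. Beyond that regime there are theorems for other update rules on lattices \cite{evilsizor16} and for specially designed networks \cite{svoboda24}. A recent review \cite{wang26} describes strong selection as tractable only on special structures. We know of no published proof of the value $3/2$ or of its optimality.

Here we replace the comparison of four structures by a bound for all graphs of degree 4, and prove that RRG2 attains it up to $O(K)$. We also show that 4 is the smallest degree that supports cooperation at vanishing noise.

The players occupy the sites of a connected simple $z$-regular graph, either infinite or with $N$ sites. With the strategies ordered as $(D,C)$, the payoff matrix is
\begin{equation}
{\bf A}=\begin{pmatrix}0&b\\-s&1\end{pmatrix},\qquad b>1,\quad s\ge0 .
\end{equation}
Every PDG can be rescaled to this form, and Ref.~\cite{vukov06} treats $s=0$. Let $S$ be the set of cooperators and $n_x$ the number of cooperating neighbors of site $x$. If $n_x=n$, the income $U_x$ is $bn$ for a defector and
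\begin{equation}
u_n=n-s(z-n)
\end{equation}
for a cooperator. Each ordered pair of neighbors has an independent Poisson clock $x\leftarrow y$ of rate 1. When it rings, a uniform number in $[0,1]$ is drawn, and $x$ copies $y$ if this number is less than
\begin{equation}
W=\frac{1}{1+\exp[(U_x-U_y)/K]} .
\end{equation}
This is random sequential updating, with $z$ Monte Carlo steps per site as the time unit.

RRG2 is the line graph of a uniformly random 3-regular graph $H$. The edges of $H$ are the sites, and each vertex of $H$ represents a triangle. When $H$ is the infinite 3-regular tree we call the structure the cactus.

We say that cooperators \emph{die out} on a class of graphs if there are $c,c'>0$, depending only on $b,s,K$, such that for every graph in the class and every finite initial set $S_0$:
\begin{itemize}
\item the expected total number of strategy changes is at most $c'|S_0|$;
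\item if the graph is finite, the homogeneous $C$ state is reached with probability at most $e^{-c(N-|S_0|)}$.
\end{itemize}
On an infinite graph this implies extinction with probability 1. On a finite graph the mean absorption time is at most $c'N$. If a positive fraction of the players defects initially, the final state is all $D$ apart from an exponentially small probability.

Our results are the following, where $c_1$ and $c_2$ are absolute positive constants.

(i) \emph{If $2b+s-3\ge c_1K$, cooperators die out on all regular graphs with $z=4$.}

(ii) \emph{Suppose that}
\begin{equation}
\min\{b-1+3s,\;2-2s-b,\;3-s-2b\}\ge c_2K .
\label{eq:surv}
\end{equation}
\emph{On the cactus, cooperators survive forever with positive probability from any finite nonempty set. Moreover, for each $\rho_0>0$ there are $\rho,c>0$ such that RRG2 has the following property with probability tending to 1 as $N\to\infty$. From every state with $|S_0|\ge\rho_0N$, the concentration of cooperators stays above $\rho$ until time $e^{cN}$, with probability at least $1-e^{-cN}$.}

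(iii) \emph{For all $b>1$ and $s\ge0$ there is $K_0>0$ such that, for $K<K_0$, cooperators die out on all regular graphs with $z=3$.}

Let $b_{cr}(K)$ be the supremum of the temptations allowing survival in the sense of (ii), on an infinite graph or a sequence of finite graphs. For $0\le s\le1/3$ and small $K$, condition (\ref{eq:surv}) holds at $b=(3-s)/2-c_2K$. Hence
\begin{equation}
\begin{split}
\frac{3-s}{2}-c_2K&\le b_{cr}^{\rm RRG2}(K)\\
&\le\sup_{z=4}b_{cr}(K)\le\frac{3-s}{2}+\frac{c_1K}{2},
\end{split}
\label{eq:main}
\end{equation}
where the supremum runs over all regular structures of degree 4. The donation game corresponds to $s=b-1$, with benefit-to-cost ratio $b/(b-1)$. At low noise RRG2 sustains cooperation when this ratio exceeds 4, and no regular graph of degree 4 does so when it is below 4.

We begin the derivations with some terminology. A link is \emph{mixed} if it joins a cooperator $x$ to a defector $y$. Along it either $y$ turns to $C$, which we call a birth of type $(n_x,n_y)$, or $x$ turns to $D$, which we call a death. The birth rate is at most $\exp[-(bn_y-u_{n_x})/K]$. The two rates add up to 1, so the total flip rate equals the number $B$ of mixed links.

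A cooperator is \emph{active} if $n_x\ge2$. Let $\mathcal A$ be the set of active sites and $a_x$ the number of active neighbors of $x$. An inactive cooperator is a \emph{leaf} if it has an active neighbor and a \emph{stray} otherwise. It dies at rate at least $1/2$ along each of its mixed links, because $u_1<b$. A birth with $n_x\ge2$ and $n_y=1$ is \emph{ordinary}. It adds a leaf and changes neither $\mathcal A$ nor the strays.

To prove that cooperators die out it suffices to find a quantity $F\ge0$ with bounded jumps whose drift (expected rate of change) obeys
\begin{equation}
\mathcal LF\le-\eta B ,
\label{eq:drift}
\end{equation}
and for which $F\le f|S_0|$ initially and $F=fN$ in the homogeneous $C$ state. The jump bound and $\eta,f>0$ may depend only on $b,s,K$. Indeed, each flip then lowers $F$ by at least $\eta$ on average, so the expected number of flips is at most $f|S_0|/\eta$. A second-order expansion shows that $e^{\xi F}$ is a supermartingale for small $\xi>0$. Optional stopping bounds the probability of the homogeneous $C$ state by $e^{-\xi f(N-|S_0|)}$.

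To prove (i), let $z=4$ and put
\begin{equation}
\begin{gathered}
\gamma=2b-u_3=2b+s-3>0,\qquad \varepsilon=e^{-\gamma/(2K)},\\
\delta_n=\frac1{1+e^{(u_n-b)/K}},\qquad \omega=\delta_2/\delta_3\ge1 .
\end{gathered}
\end{equation}
A cooperator with $n_x\le n\le3$ dies at rate at least $\delta_n$. The births that are not ordinary fall into three classes:
\begin{equation}
\begin{array}{lll}
\text{(a)}& n_x\ge2,\ n_y=2,&\quad\text{rate}\le\varepsilon,\\
\text{(b)}& n_x\le1,\ n_y\le2,&\quad\text{rate}\le2\varepsilon\delta_2,\\
\text{(c)}& n_y\ge3,&\quad\text{rate}\le2\varepsilon\delta_3 .
\end{array}
\label{eq:rates}
\end{equation}
The bound in (b) follows from $b-u_1\ge\gamma/2$ and $2b-u_1-u_2\ge\gamma$. The bound in (c) follows from $3b-u_3\ge\gamma$ and $4b-2u_3=2\gamma$.

The difficulty is that a site with three active neighbors may die only at rate $\delta_3$, while its leaf causes births of class (b) much more often. We must show that these births rarely build another long-lived cluster. For this purpose we record part of the history.

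Order the active sites by the time of their latest activation, and label each of them \emph{old} or \emph{young}. Initially all are old. For young $x$ define
\begin{equation}
p(x)=1+4\sum_{x'}p(x'),
\label{eq:p}
\end{equation}
where $x'$ runs over the earlier young neighbors of $x$. Thus $p(x)$ is the sum of $4^{\rm length}$ over all paths of young sites that increase in the order and end at $x$. The starting points of these paths, including $x$, are the \emph{ancestors} of $x$. There are at most $p(x)$ of them.

Fix an integer $k\ge1$ with $4^k\ge2\omega$, and set $\Theta=2^{k+1}\omega$. A birth at $y$ can activate only $y$ and its neighbors. Append the newly active sites to the order, with $y$ last, and label them young. Then relabel as old all ancestors of each new site with $p\ge\Theta$, and also all ancestors of $y$ if $n_y\ge3$. A site that leaves $\mathcal A$ loses its label.

Every young site now has $p<\Theta$. It has at most two earlier active neighbors, because it had exactly two cooperating neighbors when activated. All its later active neighbors are young, because ancestors are relabeled together. Hence every young site with $a_x\ge3$ has a later young neighbor. Let $\Lambda$ be the sum of $p$ over the young sites. Summing Eq.~(\ref{eq:p}) shows that those with $a_x\ge3$ contribute at most $\Lambda/4$, so
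\begin{equation}
\sum_{x\ {\rm young},\ a_x\le2}p(x)\ge\frac34\Lambda .
\label{eq:weak}
\end{equation}

With $d$ the graph distance, define for every site
\begin{equation}
\pi(x)=\sum_{v\ {\rm young}}p(v)\,4^{-d(v,x)} .
\end{equation}
The values of $\pi$ at neighboring sites differ by a factor of at most 4. Also $\sum_x4^{-d(v,x)}\le5$, whence $\sum_x\pi(x)\le5\Lambda$ and $\pi\le5\Theta$. Set $m_x=0$ outside $\mathcal A$, and for active sites
\begin{equation}
m_x=\begin{cases}2+\delta_2(n_x-2)/4,&a_x\le2,\\ 3,&a_x\ge3 .\end{cases}
\end{equation}
Writing $\sigma$ for the number of strays, we take
\begin{equation}
\begin{split}
F={}&\sum_x\pi(x)m_x+\sum_{x\ {\rm old}}\bigl(4\omega+\delta_2{\bf 1}_{n_x=4}\bigr)\\
&+6|\mathcal A|+\sigma .
\end{split}
\label{eq:F}
\end{equation}
The cutoff $\Theta$ bounds the length of the young paths, so a flip affects boundedly many labels and values of $p$. The jumps of $F$ are therefore bounded. By Eq.~(\ref{eq:weak}) the homogeneous $C$ state has no young sites, and $f=4\omega+\delta_2+6$ has the required properties.

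Consider first the drift due to deaths and ordinary births. These never increase $\pi$, and deaths never increase $m_x$ or the weight of an old site. Let $q_x$ be the total death rate of $x$. We treat the three parts of $F$ in turn.

Let $x$ be active. If $a_x\ge3$, the drift of $m_x$ is at most $-3q_x$. If $n_x=2$, it is at most $-2q_x+\delta_2/2$, and $q_x\ge\delta_2$. In the remaining case $a_x\le2$ and $n_x\ge3$. Then $x$ has a leaf, which dies at rate at least $3/2$, while it gains a leaf at rate at most 1. So whenever $a_x\le2$, the drift of $m_x$ is at most $-q_x-\delta_2/8$.

Next let $x$ be old with $a_x\le3$. If $n_x\le3$, its weight has drift at most $-4\omega\delta_3+\delta_2=-3\delta_2$. If $n_x=4$, it has a leaf and the drift is at most $-3\delta_2/2$. The weight of an old site with $a_x=4$ cannot increase.

Finally, each site that leaves $\mathcal A$ creates at most five strays, and deaths create no others. The drift of $6|\mathcal A|+\sigma$ is thus at most $-\sum_{x\in\mathcal A}q_x-\sigma$.

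Let $N_o$ count the old sites with $a_x\le3$, and put
\begin{equation}
X=\sum_{x\in\mathcal A}[1+\pi(x)]\,q_x,\qquad Q=\Lambda+N_o+\sigma .
\end{equation}
By Eq.~(\ref{eq:weak}), deaths and ordinary births contribute at most
\begin{equation}
-X-\delta_2Q/12
\label{eq:ord}
\end{equation}
to $\mathcal LF$. The cooperating end of a mixed link is a stray, an active site with $a_x\le3$, or a leaf of such a site. Therefore $B\le12Q$.

Now consider any other birth, at a site $y$. In this paragraph and the next, the constants in $O(\cdot)$ are absolute. Before relabeling, the existing values of $p$ are unchanged. There are at most five new values, each $O(1+\pi(y))$, because $p(v)\le16\pi(y)$ within distance 2 of $y$. The $m_x$ change only within that distance. So $F$ rises by $O(1+\pi(y))$. Relabeling lowers $\pi$ and costs at most $5\omega$ per site. If $n_y\ge3$, the total increase is consequently $O(\omega[1+\pi(y)])$. If $n_y\le2$, every young site has at most two earlier young neighbors. A new site $v$ then has fewer than $2^k$ ancestors joined to it by paths shorter than $k$, and every other ancestor contributes at least $4^k$ to $p(v)$. When $p(v)\ge\Theta$, the number of its ancestors is at most
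\begin{equation}
2^k+4^{-k}p(v)\le p(v)/\omega .
\end{equation}
For $n_y\le2$ the total increase thus remains $O(1+\pi(y))$.

On a link of class (a) the cooperator $x$ dies at rate at least $1/2$, so $x$ has at most $2q_x$ such links. As $\pi(y)\le4\pi(x)$, this class contributes $O(\varepsilon X)$. Since $\omega\delta_3=\delta_2$, classes (b) and (c) contribute $O(\varepsilon\delta_2[B+20\Lambda])=O(\varepsilon\delta_2Q)$. For large $c_1$ these terms cancel at most half of (\ref{eq:ord}). Then $\mathcal LF\le-\delta_2B/288$, which proves (i).

We turn to (ii). The growth of triplets used below is the mechanism identified in Ref.~\cite{vukov06}. To control the defectors that follow the triplets, we compare the two fronts by a random walk, as is done for chase-escape processes on trees \cite{kordzakhia05,kortchemski16,durrett20}.

Orient a branch of the cactus downward. Each triangle has an apex and two base sites, and each base site is the apex of a child triangle. A triangle is \emph{full} if its three sites cooperate. It is a \emph{seed} if, in addition, all sites below its base defect. Call a ring \emph{faulty} if its uniform number lies within $e^{-c_2}$ of 0 or 1. At other rings, by (\ref{eq:surv}), an inactive cooperator loses to every adjacent defector, and the cooperator wins on links of types $(2,1)$ and $(3,2)$.

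Suppose for now that no ring is faulty, and start from a seed. As long as its apex cooperates, neither it nor any full triangle below it is damaged. To see this, take an unfilled child of a full triangle. If both its base sites defect, they face its apex along links of type $(2,1)$. If one cooperates, the other faces the apex along a link of type $(3,2)$. The cooperating base site is then a leaf and converts nobody. The number of cooperating base sites thus moves
\begin{equation}
0\xrightarrow{\ 2\ }1,\qquad 1\xrightarrow{\ 3\ }0,\qquad 1\xrightarrow{\ 1\ }2
\end{equation}
at the indicated rates, and the child is a seed at the moment it fills. First-step analysis gives, for the filling time $T$,
\begin{equation}
{\rm E}\,e^{-\theta T}=\frac{2}{\theta^2+6\theta+2}.
\end{equation}

Fix a descending sequence of triangles $\Delta_i$, with apex $x_i$ and base $\{x_{i+1},y_{i+1}\}$. Let $\Delta_0$ be a seed at time $t_0=0$, with an arbitrary configuration above it. Its apex cooperates at least until the first ring $\tau_0$ at which it may copy one of its two upper neighbors.

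Suppose that $x_i$ becomes vulnerable when $\Delta_{i+1}$ is already full. The two lower neighbors of $x_{i+1}$ cooperate as long as $x_{i+1}$ does. So $x_{i+1}$ can be lost only at a ring $x_{i+1}\leftarrow x_i$, or at a ring $x_{i+1}\leftarrow y_{i+1}$ preceded by a ring of one of the three clocks $y_{i+1}\leftarrow w$ with $w\ne x_{i+1}$. The waiting time $T'$ for this satisfies
\begin{equation}
{\rm E}\,e^{\theta T'}=\frac1{4-\theta}\Bigl(1+\frac{6}{2-\theta}\Bigr),\qquad\theta<2 .
\end{equation}

Define
\begin{equation}
t_i=t_{i-1}+T_i,\qquad \tau_{i+1}=\max(\tau_i,t_i)+T_i' .
\end{equation}
Here $T_i$ and $T_i'$ are read from the clocks updating the base of $\Delta_i$, starting at $t_{i-1}$ and at $\max(\tau_i,t_i)$, respectively. Different indices use different clocks, and $T_i,T_i'$ use successive time intervals. By the strong Markov property all these variables and $\tau_0$ are independent. If $t_{i+1}<\tau_i$ for $0\le i<J$, induction shows that for $i\le J$ the triangle $\Delta_i$ is a seed at time $t_i$ and $x_i$ cooperates during $[t_i,\tau_i)$. For this it suffices that $\tau_0>T_1$ and
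\begin{equation}
\sum_{j=1}^{i}(T'_{j-1}-T_{j+1})\ge0\qquad(1\le i<J).
\label{eq:walk}
\end{equation}

If a finite sequence has a nonnegative sum, one of its cyclic shifts has only nonnegative partial sums. The probability of (\ref{eq:walk}) is therefore at least $1/J$ times that of its last inequality. Cram\'er's theorem \cite{dembo98} states that, for independent steps with moment generating function $M$, the sum of $j$ steps is nonnegative with probability $[\inf_{\theta\ge0}M(\theta)+o(1)]^j$. Here
\begin{equation}
M(\theta)=\frac{2(8-\theta)}{(\theta^2+6\theta+2)(4-\theta)(2-\theta)}
\end{equation}
for $0\le\theta<2$, and $M=\infty$ for $\theta\ge2$. The sign of $2M(\theta)-1$ is that of
\begin{equation}
(5\theta-4)^2+\theta^2-\theta^4 .
\end{equation}
This is positive on $[0,1]$, where $(5\theta-4)^2$ and $\theta^2-\theta^4$ are nonnegative and have no common zero. It is positive on $[1,2]$, where $5\theta-4\ge\theta^2$. Since $M$ diverges at 2, we obtain $\inf M>1/2$. The number of descending paths doubles at each step, and so outweighs the decay of the escape probability.

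We can thus fix $J$, and then a time $t_*$, so that the escape succeeds with $t_J\le t_*$ with probability above $3\cdot2^{-J}$. Now we restore the faulty rings. A strategy travels only along a \emph{chain} of rings $w_1\leftarrow w_0$, $w_2\leftarrow w_1,\dots$ at increasing times. The expected number of chains of $j$ rings that start, or end, at a given site within time $t$ is at most $(4t)^j/j!$. Choose $\ell>J+2$ so that a chain descends from the base of the seed to depth $\ell$ within time $t_*$ with probability below $2^{-J-1}$. Then choose $c_2$ so that the same bound holds for a faulty ring at depth at most $\ell$ within time $t_*$. All these constants are absolute.

A \emph{passage} is a successful escape with $t_J\le t_*$ and with no such chain or faulty ring before $t_J$. Deeper faulty rings are harmless, since they involve only defectors. A passage makes $\Delta_J$ a seed, depends only on the clocks up to $t_J$, and has probability at least $2\cdot2^{-J}$.

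Let $Z$ count the triangles $RJ$ generations below the seed that are reached by $R$ consecutive passages, and whose apex is not updated during the next unit of time. The strong Markov property gives
\begin{equation}
{\rm E}Z\ge e^{-4}2^R .
\label{eq:Z}
\end{equation}

To use this on RRG2 we find many disjoint empty branches, following the approach to the contact process in Refs.~\cite{mourrat16,su15}. We need one standard property of a random 3-regular graph $H$ \cite{hoory06}. For each $\zeta>0$ there is $\alpha_0>0$ such that, with probability tending to 1, every vertex set $Y$ with $|Y|\le\alpha_0|H|$ spans at most $(1+\zeta)|Y|$ edges. In the infinite tree this holds for every finite $Y$.

Let $V$ be the set of vertices of $H$ whose triangles contain a cooperator, so that $2|S|/3\le|V|\le2|S|$. Let $Y$ consist of the vertices within distance $L$ of $V$, so that $|Y|\le3\cdot2^L|V|$. Take $\zeta=2^{-L}/12$. The edge bound applies to $Y$ when $|S|\le\alpha N$, for a suitable $\alpha=\alpha(L)>0$.

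A breadth-first forest rooted at $V$ omits at most $|V|+\zeta|Y|\le5|V|/4$ of the edges inside $Y$. Of the $3|V|$ edge ends at $V$, discard those that belong to an omitted edge or lead to a subtree touching one. Each omitted edge causes at most two discards. At least $|V|/2\ge|S|/3$ ends remain, and they lead to disjoint complete binary trees of $L$ levels. These are branches of the cactus that contain only defectors. The top apex of each has a cooperating neighbor. As a cooperator has four neighbors, we can select at least $|S|/12$ branches with distinct such cooperators.

In each selected branch we ask for the following during $[0,1]$. The chosen cooperator and the four sites of depth 2 are not updated. The top triangle receives exactly three rings: its apex copies the cooperator, and then both base sites copy the apex, with uniform numbers below the least possible value of $W$. This produces a seed, with a probability $\kappa>0$ that depends only on $b,s,K$.

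Put $t=Rt_*+2$ and choose $R$ with $\kappa e^{-4}2^R\ge96t$. Count $Z$ in each branch from time 1. Set it to zero if the seeding fails, or if a chain climbs from depth $L$ to depth $RJ+\ell+2$ before time $t$. Without such a chain, cooperators entering from below affect none of the strategies or incomes used above. By the chain bound, the probability of such a chain tends to zero as $L\to\infty$. Since $Z\le2^{RJ}$, we can fix $L$ so that each count has mean at least $48t$.

The counts are bounded and depend on disjoint sets of clocks. By Hoeffding's inequality their sum is at least $2t|S_0|$, except with probability $e^{-c|S_0|}$ for some $c>0$. Each counted apex cooperates for a unit of time within $[0,t]$, so the time average of $|S|$ is at least $2|S_0|$. Hence
\begin{equation}
\Pr\Bigl(\max_{t'\le t}|S_{t'}|\ge2|S_0|\Bigr)\ge1-e^{-c|S_0|}.
\label{eq:double}
\end{equation}
This holds for $|S_0|\le\alpha N$ on RRG2 and for every finite $S_0$ on the cactus.

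On the cactus a nonempty set reaches any prescribed size with positive probability. From a large size, the failure probabilities of successive doublings sum to less than 1, which proves survival. On RRG2 take $\alpha\le\rho_0$. The number of cooperators can fall below $\lfloor\alpha N\rfloor$ only after visiting that level. After each visit it doubles within time $t$, and at least a fraction $e^{-4t}/2$ of the cooperators are never updated during that time. Both statements fail with probability exponentially small in $N$. The expected number of visits up to time $t'$ is at most $1+2Nt'$, so a union bound completes the proof of (ii).

It remains to prove (iii), so let $z=3$. If $u_2<b$, the defector is ahead on every mixed link and $F=|S|$ satisfies (\ref{eq:drift}). Assume $u_2\ge b$, so that ordinary births have rate at least $1/2$. Put
\begin{equation}
\lambda=e^{(b-1)/(3K)},\qquad \delta=\frac1{1+e^{(u_2-b)/K}},
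\end{equation}
and $r=3+\lceil3/(b-1)\rceil$. Then $\lambda^{r-1}\delta\ge1/2$. Births that are not ordinary have rate at most $\lambda^{-3}$. Those with $n_x\le1$ and $n_y\ge2$ have rate at most $2\lambda^{-3}\delta$, because $3b-u_1-u_2\ge b-1$. Call a defector \emph{rich} if $n_y\ge2$. Along a mixed link an active site dies at rate at least $1/2$ if the defector is rich, and at rate $\delta$ otherwise. From now on the constants in $O(\cdot)$ depend only on $r$.

Prune $\mathcal A$ in rounds, each time deleting all sites with at most one remaining neighbor. Let $h(v)$ be the round in which $v$ is deleted, truncated at $r$, and call $v$ \emph{deep} if $h(v)=r$. A site that is not deep has at most one active neighbor with equal or larger $h$. Following increasing values of $h$ shows that the components of $\mathcal A$ are of two kinds. In a \emph{large} component every site is within $r$ steps of a deep site. A \emph{small} component is a tree of diameter at most $2r$ with no deep site. Define
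\begin{equation}
g(v)=\begin{cases}
\lambda^{h(v)}&\text{in a large component},\\
\lambda^{r-1}&\text{in a small component},\\
\lambda^{r-2}&\text{for a stray},
\end{cases}
\end{equation}
and $g=0$ for leaves and defectors. A flip changes $g$ at $O(1)$ sites.

Let $\Gamma=O(1)$ bound the total flip rate in a ball of radius $4r+2$, and set $\mu=1/(\Gamma+4)$. Consider the sequences of flips within distance $4r$ of $v$ that leave $v$ a defector. Give each flip the factor $\mu$ times its rate, and let $\varphi_v\in[0,1]$ be the largest product, or zero if there is no such sequence. Suppose that $v$ cooperates and the first flip of an optimal sequence has rate $q\le3$. This flip raises $\varphi_v$ to at least $\varphi_v/(\mu q)$, and any other flip lowers it by at most $\varphi_v$. Hence $\mathcal L\varphi_v\ge(\mu^{-1}-3-\Gamma)\varphi_v=\varphi_v$. For
\begin{equation}
F=\sum_vg(v)(2-\varphi_v),\qquad G=\sum_vg(v)\varphi_v
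\end{equation}
it follows that
\begin{equation}
\mathcal LF\le-G+2I,
\label{eq:cubic}
\end{equation}
where $I$ is the sum, over all flips, of the rate times the total increase $\sum_v[\Delta g(v)]_+$.

There is a constant $\nu>0$, depending only on $r$, for which two bounds hold. First, $\varphi_v\ge\nu$ for every cooperator $v$ that is not deep. For a stray or leaf this is immediate. Otherwise assign $h=0$ to leaves, and remove in order of increasing $h$ the cooperators reachable from $v$ along decreasing $h$, and then $v$. Each is inactive when removed.

Second, let $x$ be joined to a deep site $v$ by at most $r$ steps in $\mathcal A$. Then $\varphi_v\ge\nu\delta$ if $a_x\le2$, and $\varphi_v\ge\nu$ if $x$ has a rich neighbor. To prove this, remove a leaf if needed so that $n_x=2$. Let $x'$ be the next site on a shortest path in $\mathcal A$ to $v$. If $x'$ has a rich neighbor, continue from $x'$. Otherwise make $n_{x'}=3$, by an ordinary birth if needed, and let $x$ die. Now $x$ is a rich neighbor of $x'$, and the rest of the path is still active. Continue until $v$ dies. Only the death of the first site $x$ can have rate below $1/2$. Its rate is at least $\delta$, and at least $1/2$ if $x$ has a rich neighbor.

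We now bound the contribution to $I$ of a mixed link from a cooperator $x$ to a defector $y$. There are three cases.

If $x$ is a stray, the birth contributes $O(\lambda^{r-3})$ and the death contributes nothing. The term of $x$ in $G$ is at least $\nu\lambda^{r-2}$.

If $x$ belongs to a small component or is a leaf of one, the birth contributes $O(\lambda^{r-3})$. The death can increase $g$ only by creating strays, and contributes $O(\lambda^{r-2})$. The component supplies a term of at least $\nu\lambda^{r-1}$ to $G$.

If $x$ belongs to a large component or is a leaf of one, a nearby deep site $v$ supplies at least $\nu\delta\lambda^r$. It supplies at least $\nu\lambda^r$ when $x$ is active and $y$ is rich. An ordinary birth contributes nothing. A birth with $y$ rich contributes $O(\lambda^{r-3})$ if $x$ is active and $O(\delta\lambda^{r-3})$ if $x$ is a leaf. A birth of type $(1,1)$ adds one site with $h=1$ and raises other values of $h$ by at most 1. It contributes at most $\lambda^{-2}\le2\delta\lambda^{r-3}$ for the new site, and at most $\lambda^{-2}g(w)$ for each nearby site $w$ that is not deep. Such a site itself supplies $\nu g(w)$. A death creates no deep site, so its total increase is $O(\lambda^{r-1})$. If $x$ is active, the death has rate $\delta$ unless $y$ is rich. If $x$ is a leaf, the component stays connected, and $g$ increases only if it loses all its deep sites. In that case one flip of rate at least $1/2$ leaves $v$ no longer deep, so $v$ already supplies at least $\mu\nu\lambda^r/2$.

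In every case the contribution is $O(1/\lambda)$ times terms of $G$ at distance $O(1)$ from the link. Thus $I=O(G/\lambda)$, and for small $K$ Eq.~(\ref{eq:cubic}) gives $\mathcal LF\le-G/2$. The same three cases show that $B=O(G)$, which yields (\ref{eq:drift}). The jumps of $F$ are bounded and $f=2\lambda^r$ has the required properties. This proves (iii).

In conclusion, for the payoffs of Ref.~\cite{vukov06} the highest critical temptation among all regular structures of degree 4 is $3/2+O(K)$, and randomly connected one-site overlapping triangles attain it to this accuracy. For $0\le s\le1/3$ the optimum is $(3-s)/2+O(K)$. With three neighbors, no regular structure sustains cooperation in the zero noise limit. We have not evaluated the constants in Eq.~(\ref{eq:main}), so another graph may still exceed RRG2 by a term of order $K$. The range $2-2s\le b<(3-s)/2$, which is nonempty only for $s>1/3$, is not decided here, and neither is the ranking of the structures at high noise.

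\end{document}
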